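\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{mathtools,amssymb,hyperref}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Law}{\mathrm{Law}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Extremal types for the one-dimensional jellium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

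\begin{abstract}
We find all the limits of the right-most particles of a one-dimensional
jellium, together with their domains of attraction. The background, the charge
imbalance, the temperature and the affine normalization may depend on the
number of particles in an arbitrary way. The limit is a Poisson process with
non-increasing log-concave intensity, a Coulomb gas in a convex potential, or a
single particle with a log-concave law, according to the behavior of one
explicit parameter. In each case we give a necessary and sufficient condition
for convergence, and the convergence holds in total variation. We prove that
the law of the right-most particle determines the background at a given
temperature. We also obtain bounds that are uniform over all backgrounds,
including a finite-size bound with optimal constant and a Poisson approximation
of optimal order.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

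\section{Introduction}

The jellium of Wigner \cite{Wig} consists of equal point charges that repel
each other inside a fixed cloud of opposite charge. On the line, the force
between two charges does not depend on their distance, and the model is
unusually tractable. For a uniform background, Baxter \cite{Bax} computed the
free energy, and crystallization was established by Kunz \cite{Kun}, Brascamp
and Lieb \cite{BL}, and Aizenman and Martin \cite{AM}. Ducatez \cite{Duc}
proved exponential decay of correlations for backgrounds whose density is
bounded above and below.

The edge was studied later. Dhar, Kundu, Majumdar, Sabhapandit and Schehr
\cite{D17,D18} described the right-most particle in a quadratic potential, and
asked how the answer depends on the potential. Chafa\"i, Garc\'ia-Zelada and
Jung \cite{CGJ}, whose work is our starting point, proved that the edge
converges in law for three families of backgrounds at fixed temperature, and
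found that the limit is not universal. They predicted that their hypotheses on
the background and on the total charge could be relaxed.

In this work we remove these hypotheses altogether, and we let the temperature
and the normalization vary. The outcome is the analogue for the jellium of the
extremal types theorem for independent variables: a complete list of limits,
with a criterion for each. Poisson processes are part of the list. They are
known to arise for logarithmic, Riesz and other weakly interacting gases at high
temperature, see Lambert \cite{Lam} and Padilla-Garza, Peilen and Thoma
\cite{PPT1,PPT2}. Here we determine exactly when they arise.

We now define the model, with the conventions of \cite{CGJ}. The background has
charge $\alpha>n-1$ and is distributed according to a probability measure $\rho$
on $\dR$ with a finite first moment. Atoms are allowed. The $n$ particles have a
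joint density proportional to $\ee^{-\beta H_n}$, where $\beta>0$ and
\[
  H_n(x_1,\dots,x_n)=-\frac12\sum_{i<j}|x_i-x_j|
  +\frac\alpha2\sum_{i=1}^n\int|x_i-y|\,\rho(\dd y).
\]
As observed by Baxter, the interaction is linear once the particles are
ordered. For $x_1>\dots>x_n$ we have, up to an additive constant,
\begin{equation}\label{eq:W}
  H_n=\sum_{i=1}^n\bigl[(i-1)x_i+W(x_i)\bigr],\qquad
  W'(x)=\lambda-\alpha\rho(x,\infty),\qquad
  \lambda=\frac{\alpha-n+1}{2}.
\end{equation}
The function $W$ is convex. It is convenient to allow any convex potential,
including hard walls. Let $\cC$ be the set of lower semicontinuous convex
functions $\Phi:\dR\to(-\infty,\infty]$ with $0<\int\ee^{-\Phi}<\infty$, taken
modulo additive constants. For $\Phi\in\cC$, let $I=(\ell,\omega)$ be the
interior of $\{\Phi<\infty\}$, and let $\nu$ be the probability measure with
density proportional to $\ee^{-\Phi}$. We write $\Phi_n\to\Phi$ when
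$\nu_n\to\nu$ weakly. For $\theta\in(0,\infty)$, set
\[
  g_i(x)=\ee^{-\theta(i-1)x-\Phi(x)},\qquad
  N=N(\theta,\Phi)=\sup\{i\ge1:g_i\in\mathrm L^1\}\in\{1,2,\dots,\infty\}.
\]
For finite $n\le N$, the \emph{gas} $P^n_{\theta,\Phi}$ is the law of a vector
$(X_1,\dots,X_n)$ with density proportional to
\[
  g_1(x_1)\cdots g_n(x_n)\,\ind_{x_1>\dots>x_n}.
\]
By \eqref{eq:W}, the ordered jellium has law $P^n_{\beta,\beta W}$.

\begin{remark}[Affine changes of variable]\label{rk:scale}
The map $x\mapsto(x-b)/a$, with $a>0$, sends $P^n_{\theta,\Phi}$ to
$P^n_{a\theta,\Phi(b+a\,\cdot)}$. It leaves invariant the \emph{edge coupling}
\[
  \kappa=\theta\int_\dR\ee^{-(\Phi(x)-\min\Phi)}\,\dd x.
\]
We can always choose $a$ and $b$ so that $\int\ee^{-\Phi}=1$ and
$\min\Phi=\Phi(0)=0$. We call this the \emph{standard position}. In this
position $\theta=\kappa$.
\end{remark}

\subsection*{Structure of the paper}
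\begin{itemize}
\item Section \ref{sec:results} contains the limit theorems, Theorems
  \ref{th:coulomb} and \ref{th:poisson}, their corollaries, and the
  non-asymptotic Theorem \ref{th:bounds}.
\item Section \ref{sec:proofs} contains the proofs. They rest on a two-sided
  bound for the second differences of the jump rates of the counting function,
  Lemma \ref{le:rates}. The upper bound controls the influence of distant
  particles. The lower bound shows that the right-most particle determines the
  potential.
\item Appendices \ref{ap:lc} and \ref{ap:dom} collect what we need about
  log-concavity and stochastic domination.
\end{itemize}

\section{Main results}\label{sec:results}

Consider an arbitrary sequence of jelliums, with parameters $\beta_n$,
$\alpha_n$, $\rho_n$, and arbitrary constants $a_n>0$, $b_n\in\dR$. Let
$X_1^{(n)}>\dots>X^{(n)}_n$ be the images of the particles under
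$x\mapsto(x-b_n)/a_n$. Their law is $P^n_{\theta_n,\Phi_n}$, with
\[
  \theta_n=\beta_na_n,\qquad \Phi_n(x)=\beta_nW_n(b_n+a_nx).
\]
The theorems below hold for any sequence of gases $P^n_{\theta_n,\Phi_n}$. Up to
extraction, $\theta_n$ converges in $[0,\infty]$, so Theorems \ref{th:coulomb}
and \ref{th:poisson} cover every case. A law is \emph{non-degenerate} if it is a
probability measure on $\dR$ other than a Dirac mass.

For $\theta\in(0,\infty)$, we define the \emph{full gas} $P_{\theta,\Phi}$ as
$P^N_{\theta,\Phi}$ if $N<\infty$, and as the limit of $P^n_{\theta,\Phi}$ when
$n\to\infty$ if $N=\infty$. This limit is constructed in Section
\ref{sec:full}, and extends the infinite Coulomb gas of
\cite[Section 3.1]{CGJ}. For $\theta=\infty$, we set $N=1$ and
$P_{\infty,\Phi}=\nu$.

\begin{theorem}[Point process at the edge, interacting regime]\label{th:coulomb}
Suppose that $\theta_n\to\theta\in(0,\infty]$. The following are equivalent:
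\begin{itemize}
\item[(i)] $X_1^{(n)}$ converges in law to a non-degenerate limit;
\item[(ii)] $\Phi_n\to\Phi$ for some $\Phi\in\cC$.
\end{itemize}
In this case, for every finite $k\le N(\theta,\Phi)$, the vector
$(X^{(n)}_1,\dots,X^{(n)}_k)$ converges in total variation to the first $k$
particles of $P_{\theta,\Phi}$. If $N<\infty$, then
$\dP(X^{(n)}_{N+1}>y)\to0$ for every $y>\ell$. Moreover, given $\theta$, the
limiting law of $X_1^{(n)}$ determines $\Phi$.
\end{theorem}

At fixed temperature and without rescaling, the criterion is a condition on the
charge of half-lines.

\begin{corollary}[Fixed temperature]\label{co:fixed}
Let $\beta>0$ be fixed. The right-most particle of the jellium converges in law
to a non-degenerate limit if and only if
\[
  \lambda_n-\alpha_n\rho_n(x,\infty)\longrightarrow E(x)
\]
at the continuity points of a non-decreasing function
$E:\dR\to[-\infty,\infty]$ that takes both signs and is finite on some non-empty
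open interval. The conclusions of Theorem \ref{th:coulomb} then hold with
$\theta=\beta$, $\Phi'=\beta E$ and $N=\lceil-E(-\infty)\rceil$.
\end{corollary}

\begin{remark}[Earlier results]
Theorems 2.1, 2.4 and 2.6 of \cite{CGJ} give convergence in law for particular
sequences of backgrounds, whose limits $E$ are respectively
\[
  \lambda+x\ind_{x<0},\qquad
  \tfrac12+x\ind_{x<0}+x^{\gamma-1}\ind_{x>0},\qquad
  \lambda-\infty\ind_{x<0}.
\]
Corollary \ref{co:fixed} also proves the two extensions predicted after
\cite[Theorem 2.1]{CGJ}. For backgrounds carried by $(-\infty,0]$, it is enough
that $\lambda_n\to\lambda>0$ and that $\alpha_n\rho_n$ converge vaguely to the
Lebesgue measure on $(-\infty,0]$.
\end{remark}

When $\theta_n\to0$, the position of the edge depends on many particles. It is
given by the \emph{Poisson\,--\,Boltzmann equation}
\begin{equation}\label{eq:PB}
  (\log h)'=-\Phi'-\theta\,\frac{n-1}{n}\,\Lambda\ \text{ on }I,\qquad
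  \Lambda(x)=\int_x^\infty h,\qquad \int_\dR h=n,
\end{equation}
with $h=0$ outside $I$. It has a unique solution, by Lemma \ref{le:PB}. The
density $h/n$ is known as the thermal equilibrium measure, see \cite{AS,Lam}. We
denote by $h_n,\Lambda_n,\kappa_n$ the objects attached to
$P^n_{\theta_n,\Phi_n}$. Let $\cH$ be the set of non-increasing log-concave
functions $h:\dR\to[0,\infty)$, not identically zero, for which
$\Lambda_h(x)=\int_x^\infty h$ is finite.

\begin{theorem}[Point process at the edge, Poisson regime]\label{th:poisson}
Suppose that $\theta_n\to0$. The following are equivalent:
\begin{itemize}
\item[(i)] $X_1^{(n)}$ converges in law to a non-degenerate limit;
\item[(ii)] $\kappa_n\to0$, and $\Lambda_n\to\Lambda_h$ pointwise for some
  $h\in\cH$.
\end{itemize}
In this case, for every $k$, the vector $(X^{(n)}_1,\dots,X^{(n)}_k)$ converges
in total variation to the $k$ right-most points of a Poisson process of
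intensity $h$. Moreover, there are constants $c_n$ such that
$\Phi_n-c_n\to-\log h$ at the continuity points of $h$.
\end{theorem}

\begin{corollary}[Extremal types]\label{co:types}
Suppose that $\kappa_n\to\kappa\in[0,\infty]$. Along a subsequence, and for
suitable $a_n,b_n$, the edge converges to
\begin{itemize}
\item a Poisson process with intensity in $\cH$, if $\kappa=0$;
\item a full gas $P_{\theta,\Phi}$ with $0<\theta<\infty$, if $0<\kappa<\infty$;
\item a single particle with a log-concave density, if $\kappa=\infty$.
\end{itemize}
Every process in this list is a limit of jelliums with fixed $\beta$ and smooth
compactly supported backgrounds. In particular, the non-degenerate limits of the
normalized right-most particle are exactly the laws with a log-concave density.
\end{corollary}

\begin{example}[Uniform background]
Let $\rho_n$ be uniform on $[-\alpha_n,0]$, with arbitrary $\lambda_n>0$ and
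$\beta_n>0$. A direct computation gives
$\kappa_n\asymp\sqrt{\beta_n}+1/\lambda_n$. The Poisson regime is therefore the
one where $\beta_n\to0$ and $\lambda_n\to\infty$, at any speed.

In this regime the limit is always of Gumbel type. Indeed, at the left of the
background, $\Phi_n'$ equals $-\sup|\Phi_n'|$. Since the limit $-\log h$ is
non-decreasing and not constant, the left end of the rescaled background tends
to $-\infty$. At the right of this end, $\Phi_n'$ is concave. Thus $-(\log h)'$
is concave and non-negative on $\dR$, hence constant.
\end{example}

Our last theorem is non-asymptotic. We write $d_1$ for the
Kantorovich\,--\,Wasserstein distance. Throughout, $Z_1,Z_2,\dots$ are
independent exponential variables of mean one, and $T_j=Z_1+\dots+Z_j$.

\begin{theorem}[Uniform bounds]\label{th:bounds}
Let $(X_1,\dots,X_n)\sim P^n_{\theta,\Phi}$, with $n\ge2$, and let $1\le k\le n$.
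\begin{itemize}
\item[(a)] If $Y_k$ is the $k$-th particle of the full gas $P_{\theta,\Phi}$,
  then
  \[
    d_1(X_k,Y_k)\le\frac{2}{\theta(n+1-k)}.
  \]
\item[(b)] We have $\dTV(\Law(X_1),\nu)\le6/\kappa$.
\item[(c)] For every $x$, the mean number of particles in $(x,\infty)$ differs
  from $\Lambda(x)$ by at most $1$. Moreover, for a universal constant $C$,
  \[
    \dTV\bigl((\Lambda(X_1),\dots,\Lambda(X_k)),(T_1,\dots,T_k)\bigr)
    \le Ck\varepsilon,\qquad
    \varepsilon=\frac1n+\kappa\log\Bigl(\ee+\frac1\kappa\Bigr).
  \]
\end{itemize}
For $k=1$, the constant $2$ in (a) and the order $\varepsilon$ in (c) cannot be
improved in the class $\cC$.
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Rates of the counting function}

Fix a gas $P^n_{\theta,\Phi}$. Set $F_{n+1}=B_0=1$ and, for $1\le k\le n$,
\[
  F_k(x)=\int_{-\infty}^xg_kF_{k+1},\qquad B_k(x)=\int_x^\infty g_kB_{k-1},
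  \qquad r_{k-1}=\frac{F_k'}{F_k},\qquad s_k=-\frac{B_k'}{B_k}.
\]
Set also $r_n=s_0=0$. The functions $B_k$ and $s_k$ do not depend on $n$. We
consider the \emph{rates} $r_k$ and $s_k$ on $I$, where they are locally
Lipschitz. Identities involving $\Phi'$ hold almost everywhere.

Let $K(x)$ be the number of particles in $(x,\infty)$, and let
$\cZ=F_1(\infty)$. Then $\dP(K(x)=k)=B_k(x)F_{k+1}(x)/\cZ$, and the density of
$X_k$ is
\begin{equation}\label{eq:pk}
  p_k=B_{k-1}g_kF_{k+1}/\cZ=r_{k-1}\,\dP(K=k-1)=s_k\,\dP(K=k).
\end{equation}
Moreover, with $X_0=\omega$, we have for $y<X_k$
\begin{equation}\label{eq:markov}
  \dP(X_{k+1}\le y\mid X_1,\dots,X_k)=\frac{F_{k+1}(y)}{F_{k+1}(X_k)}
  =\exp\Bigl(-\int_y^{X_k}r_k\Bigr).
\end{equation}
Thus $K$, read from right to left, is a birth process. Viewing the electric
field as a Markov process is a classical idea, see \cite{EL,AM}. Define
\[
  d_k=r_k-r_{k+1},\qquad e_k=d_k-d_{k+1},\qquad q_k=r_{k+1}/r_k.
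\]
Differentiating $r_k=g_{k+1}F_{k+2}/F_{k+1}$ gives, for $k\le n-1$ and for
$k\le n-2$ respectively,
\begin{equation}\label{eq:ode}
  (\log r_k)'=-d_k-\theta k-\Phi',\qquad (\log q_k)'=e_k-\theta.
\end{equation}

\begin{lemma}[Two-sided convexity of the rates]\label{le:rates}
For $0\le k\le n-1$, the function $r_k$ is non-increasing and $d_k>0$. For
$0\le k\le n-2$, we have $0\le e_k\le\theta$.
\end{lemma}

\begin{proof}
Each $F_k$ is log-concave by Pr\'ekopa's theorem, so each $r_k$ is
non-increasing. Lemma \ref{le:dom}, applied to the families $(g_{i+1})_{i<n}$
and $(g_i)_{i\le n}$, shows that $F_k/F_{k+1}$ is non-decreasing. Hence
$d_k\ge0$.

Let $k\le n-2$. By \eqref{eq:ode},
\[
  e_k'=-(r_kd_k-2r_{k+1}d_{k+1}+r_{k+2}d_{k+2})
  -\theta(ke_k-2d_{k+1})-\Phi'e_k .
\]
The first bracket equals $(r_k+d_{k+1})e_k-r_{k+2}e_{k+1}$. Here and below, a
term with the factor $r_n$ is zero. The function
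$J=F_{k+1}F_{k+2}/(g_{k+1}F_{k+3})$ satisfies
$(\log J)'=r_k+d_{k+1}+\theta k+\Phi'$. Therefore
\begin{align*}
  (Je_k)'&=J\,\bigl[r_{k+2}e_{k+1}+2\theta d_{k+1}\bigr],\\
  \bigl(J(e_k-\theta)\bigr)'&=J\,\bigl[r_{k+2}(e_{k+1}-\theta)
  +\theta(\log r_k)'\bigr].
\end{align*}
We have $|Je_k|\le2Jr_k=2F_{k+2}^2/F_{k+3}$. This tends to $0$ at $\ell$, since
$F_{k+2}$ tends to $0$ and $F_{k+2}/F_{k+3}$ is non-decreasing. Integrating from
$\ell$, a downward induction on $k$ gives $e_k\ge0$ from the first identity and
$e_k\le\theta$ from the second. Finally, $d_k\ge d_{n-1}=r_{n-1}>0$.
\end{proof}

The vector $(-X_n,\dots,-X_1)$ is a gas with potential
$\Phi(-x)-\theta(n-1)x$, whose $k$-th rate is $s_{n-k}(-x)$. Consequently
$s_k(x)$ is non-decreasing in $k$ and in $x$, and for $1\le k\le n-1$,
\begin{equation}\label{eq:s}
  \sigma_k:=s_{k+1}-2s_k+s_{k-1}\le\theta,\qquad
  \bigl(\log(s_{k+1}/s_k)\bigr)'=\sigma_k-\theta.
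\end{equation}

\begin{proposition}[Adding one particle]\label{pr:add}
Let $X\sim P^{n+1}_{\theta,\Phi}$ and $X'\sim P^n_{\theta,\Phi}$. For
$1\le k\le n$, the variable $X_k$ dominates $X_k'$ stochastically, and
\[
  v_k:=\dE X_k-\dE X_k'\le\frac{2}{\theta(n+1-k)(n+2-k)}.
\]
\end{proposition}

\begin{proof}
Let $\Psi_k(x)=\dP(X_k>x)-\dP(X_k'>x)$ for $1\le k\le n+1$, with
$X'_{n+1}=-\infty$, and let $\Psi_{n+2}=0$. By Lemma \ref{le:dom} we have
$\Psi_k\ge0$, and $v_k=\int_I\Psi_k$ for $k\le n$. The two gases have the same
rates $s_k$, so \eqref{eq:pk} gives
\[
  \Psi_k'=s_k(\Psi_{k+1}-\Psi_k).
\]
Hence $(\sum_k\Psi_k)'=-\sum_k(s_k-s_{k-1})\Psi_k$. The function $\sum_k\Psi_k$
tends to $1$ at $\ell$ and to $0$ at $\omega$. The non-negative numbers
$w_k=\int_I(s_k-s_{k-1})\Psi_k$ therefore satisfy $w_1+\dots+w_{n+1}=1$.

For $k\le n$, let $\Theta=(s_{k+1}/s_k-1)\Psi_k\ge0$. By \eqref{eq:s} for the
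larger gas, and since $s_{k+1}\ge s_k$,
\begin{align*}
  \Theta'&=(s_{k+1}-s_k)(\Psi_{k+1}-\Psi_k)
  +\frac{s_{k+1}}{s_k}(\sigma_k-\theta)\Psi_k\\
  &\le(s_{k+1}-s_k)\Psi_{k+1}-(s_k-s_{k-1})\Psi_k-\theta\Psi_k.
\end{align*}
As $x\downarrow\ell$, we have
$s_{k+1}/s_k=\ee^{-\theta x}B_k^2/(B_{k-1}B_{k+1})=O(\ee^{-\theta x})$, while
\[
  \Psi_k(x)\le\dP(X_n'\le x)=O\Bigl(\int_{-\infty}^xg_n\Bigr)
  =O\Bigl(\ee^{\theta x}\int_{-\infty}^xg_{n+1}\Bigr).
\]
Thus $\Theta$ tends to $0$ at $\ell$. Integrating over $I$ gives
$w_{k+1}-w_k\ge\theta v_k$, and so
\begin{equation}\label{eq:sumrule}
  \theta\sum_{k=1}^n(n+1-k)v_k\le1.
\end{equation}
For $k<n$, in both gases, the conditional mean of the $k$-th gap given that the
particle $k+1$ is at $y$ equals $\int_0^\infty B_k(y+u)/B_k(y)\,\dd u$. This is
non-increasing in $y$, because $B_k$ is log-concave. Since $X_{k+1}$ dominates
$X'_{k+1}$, we get $v_k\le v_{k+1}$. The result now follows from
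\eqref{eq:sumrule}.
\end{proof}

Summing over the number of particles, we obtain for $k\le n\le m\le N$, with $m$
finite,
\begin{equation}\label{eq:cauchy}
  d_1\bigl(X_k\text{ under }P^n_{\theta,\Phi},\
  X_k\text{ under }P^m_{\theta,\Phi}\bigr)\le\frac2{\theta(n+1-k)}.
\end{equation}

\subsection{Full Coulomb gases}\label{sec:full}

Let $G^n_k=F_k/F_k(\infty)$. This is the distribution function of the first
particle of the gas with $n-k+1$ particles and potential $\Phi+\theta(k-1)x$. If
$N<\infty$, set $G_k=G_k^N$, so that $G_{N+1}=1$. If $N=\infty$, then by
\eqref{eq:cauchy} and Lemma \ref{le:dom}, $G_k^n$ decreases as $n\to\infty$ to a
distribution function $G_k$. In both cases, for finite $k\le N$,
\begin{equation}\label{eq:rec}
  G_k(x)=\frac{\int_{-\infty}^xg_kG_{k+1}}{\int_\dR g_kG_{k+1}},
  \qquad\text{and}\qquad G_k>0\text{ on }(\ell,\infty).
\end{equation}
To see this when $N=\infty$, fix $y\in I$. For large $k$, the function
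$\Phi+\theta(k-\frac32)x$ is non-decreasing on $(y,\infty)$, so $G_k>0$ on
$(y,\infty)$ by Lemma \ref{le:wall}. If $G_{k+1}>0$ on $(y,\infty)$, we may pass
to the limit in the recursion for $G^n_k$, and then $G_k>0$ on $(y,\infty)$. A
downward induction gives \eqref{eq:rec}.

The full gas is the law under which, for each finite $k\le N$, the first $k$
particles have density proportional to
\begin{equation}\label{eq:marg}
  g_1(x_1)\cdots g_k(x_k)\,G_{k+1}(x_k)\,\ind_{x_1>\dots>x_k}.
\end{equation}
The same formula with $G^n_{k+1}$ holds for $P^n_{\theta,\Phi}$, so these
marginals converge in total variation when $N=\infty$.

The rates of the full gas are $r_k=(\log G_{k+1})'$. Pointwise convergence of
concave functions implies convergence of their derivatives wherever the limit is
differentiable. Hence these rates are limits of the finite ones. When
$N=\infty$, they are positive and non-increasing in $x$, and they satisfy
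\eqref{eq:ode}, $d_k\ge0$ and $0\le e_k\le\theta$ for all $k$. We write
$P^\infty_{\theta,\Phi}=P_{\theta,\Phi}$ in that case.

\begin{proposition}[Continuity]\label{pr:cont}
Let $\theta_j\to\theta\in(0,\infty)$ and $\Phi_j\to\Phi$. Let
$n_j\le N(\theta_j,\Phi_j)$ tend to infinity, the value $\infty$ being allowed.
Denote by $g_{k,j}$ and $G_{k,j}$ the functions attached to
$P^{n_j}_{\theta_j,\Phi_j}$, and let $N=N(\theta,\Phi)$. Then $G_{k,j}\to G_k$
pointwise for every finite $k\le N+1$. For finite $k\le N$, the first $k$
particles converge in total variation to those of $P_{\theta,\Phi}$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:lc}, $g_{k,j}\to g_k$ in $\mathrm L^1$ for finite $k\le N$. The
second assertion thus follows from the first and from \eqref{eq:marg}.

Suppose that $N=\infty$. For fixed $m$, the analogue of $G_{k,j}$ with $m$
particles converges to $G_k^m$. By \eqref{eq:cauchy}, truncating to $m$
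particles costs at most $2/(\theta_j(m+1-k))$ in the distance $d_1$. Hence
$G_{k,j}\to G_k$ weakly, and also pointwise since $G_k$ is continuous.

Suppose that $N<\infty$. Since $g_{N+1}\notin\mathrm L^1$, the convex function
$\Phi+\theta Nx$ is non-decreasing, and $\ell=-\infty$. Fix $y\in I$. For large
$j$, the function $\Phi_j+\theta_j(N+\frac12)x$ is larger at $y$ than at $y-1$,
so it is non-decreasing on $(y,\infty)$. As $y$ is arbitrary, Lemma
\ref{le:wall} shows that $G_{N+2,j}\to1$ pointwise. By Fatou's lemma,
$\int g_{N+1,j}G_{N+2,j}\to\infty$. On the other hand, $\int_x^\infty g_{N+1,j}$
stays bounded for each $x$. Therefore $G_{N+1,j}\to1$, and we conclude by
downward induction using \eqref{eq:rec}.
\end{proof}

\subsection{The right-most particle determines the potential}

\begin{proposition}\label{pr:inj}
Let $0<\theta<\infty$. If the first particles of $P_{\theta,\Phi}$ and
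$P_{\theta,\Phi^*}$ have the same law, then $\Phi=\Phi^*$ in $\cC$.
\end{proposition}

\begin{proof}
By \eqref{eq:rec}, the two potentials have the same interval $I$. Let $r_k$ and
$r_k^*$ be the rates of the two full gases, so that $r_0=r_0^*$. It is enough to
prove that $r_1\ge r_1^*$. Indeed, symmetry then gives $r_1=r_1^*$, so that
$G_2$ and $G_2^*$ are proportional on $I$, and so are $g_1$ and $g_1^*$ by
\eqref{eq:rec}. We may assume that $N^*=N(\theta,\Phi^*)\ge2$, since otherwise
$r_1^*=0$.

Fix $y\in I$ and a finite $m$ with $2\le m\le N^*$. Tildes refer to
$P^m_{\theta,\Phi^*}$. Hats refer to the full gas with potential
$\Phi+\infty\ind_{(-\infty,y)}$, which has infinitely many particles. By Lemma
\ref{le:dom},
\begin{equation}\label{eq:r0}
  \tilde r_0\le r_0^*=r_0\le\hat r_0\quad\text{on }(y,\omega).
\end{equation}

We first show that $\hat q_k\to1$ at $y$. Since $\hat G_{k+1}(y)=0$ and
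$\hat r_k$ is monotone, $\hat r_k\to\infty$ at $y$. The bounds
$\hat e_i\le\theta$ give, for all $j\ge1$,
\[
  0\le\hat r_{k+j}\le\hat r_k-j\hat d_k+\theta j^2/2 .
\]
Thus $1-\hat q_k=\hat d_k/\hat r_k\le1/j+\theta j/(2\hat r_k)$, which proves the
claim. On the other hand, $\tilde q_k(y)<1$ by Lemma \ref{le:rates}.

We next show that $\hat q_k>\tilde q_k$ on $(y,\omega)$ for all $k\le m-1$. This
holds near $y$, and it holds everywhere for $k=m-1$ because $\tilde q_{m-1}=0$.
If it fails, let $x$ be the first point where equality occurs, and let $k$ be the
largest index with $\hat q_k(x)=\tilde q_k(x)=:q$. At the point $x$ we have
$\hat q_{k+1}>\tilde q_{k+1}$. We also have $\hat r_k\ge\tilde r_k$, by
\eqref{eq:r0} and the identity $r_k=r_0q_0\cdots q_{k-1}$. Since
$\tilde e_k\ge0$, it follows that
\[
  \hat e_k=\hat r_k(1-2q+q\hat q_{k+1})>\hat r_k(1-2q+q\tilde q_{k+1})
  \ge\tilde r_k(1-2q+q\tilde q_{k+1})=\tilde e_k.
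\]
By \eqref{eq:ode}, the $C^1$ function $\log(\hat q_k/\tilde q_k)$ has a positive
derivative at its first zero. This is impossible.

In particular $\hat r_1/\hat r_0>\tilde r_1/\tilde r_0$ on $(y,\omega)$. As
$y\downarrow\ell$, Proposition \ref{pr:cont} and concavity give $\hat r_0\to r_0$
and $\hat r_1\to r_1$. Letting $m\uparrow N^*$, we obtain
$r_1/r_0\ge r_1^*/r_0^*$, that is, $r_1\ge r_1^*$.
\end{proof}

\subsection{The Poisson\,--\,Boltzmann approximation}

We use the following maximum principle. Let $p,\hat p$ be positive and locally
Lipschitz on an open interval, and let $D'=\hat p-p$. Suppose that
$\limsup D\le c$ at both ends, and that $(\log(p/\hat p))'\le0$ almost everywhere
on $\{D>c\}$. Then $D\le c$. Indeed, on a component of $\{D>c\}$, the sign of
$D'$ can only change from negative to positive, so $D$ is bounded there by its
boundary values.

\begin{lemma}\label{le:PB}
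For finite $n\le N$, equation \eqref{eq:PB} has a unique solution.
\end{lemma}

\begin{proof}
To a probability measure $\pi$, associate the probability measure with density
proportional to
\[
  \exp\Bigl(-\Phi(x)-\theta(n-1)\int_0^x\pi(y,\infty)\,\dd y\Bigr).
\]
This function is at most $g_1+g_n$, so the map is weakly continuous. Its values
lie stochastically between the laws with densities proportional to $g_n$ and to
$g_1$, and such measures form a compact convex set. The
Schauder\,--\,Tychonoff theorem gives a fixed point, and we let $h$ be $n$ times
its density. Uniqueness follows from the maximum principle with $c=0$, applied
to the difference of two functions $\Lambda$.
\end{proof}

The true density satisfies almost the same equation.

\begin{lemma}\label{le:BGY}
Let $p=p_1+\dots+p_n$ and $m(x)=\dE K(x)$. Then, on $I$,
\[
  -\Phi'-\theta m\le(\log p)'\le-\Phi'-\theta(m-1).
\]
\end{lemma}

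\begin{proof}
Differentiate the first expression in \eqref{eq:pk} and sum over $k$. The terms
coming from $B_{k-1}'$ and $F_{k+1}'$ telescope, which leaves the first
Born\,--\,Green\,--\,Yvon equation
\[
  p'=-\Phi'p-\theta\sum_k(k-1)p_k.
\]
By \eqref{eq:pk}, we have $p=\dE r_K=\dE s_K$ and
$\sum_k(k-1)p_k=\dE[Kr_K]=\dE[(K-1)s_K]$. Since $r_k$ decreases and $s_k$
increases with $k$, Chebyshev's covariance inequality shows that this sum lies
between $(m-1)p$ and $mp$.
\end{proof}

Set $D=m-\Lambda$ and $u=\log(p/h)$, so that $D'=h-p$. Since
$\Lambda-1\le\frac{n-1}n\Lambda\le\Lambda$, Lemma \ref{le:BGY} gives
\begin{equation}\label{eq:uD}
  |u'+\theta D|\le\theta.
\end{equation}
The function $D$ vanishes at both ends of $I$. The maximum principle, applied to
$D$ and to $-D$, gives
\begin{equation}\label{eq:one}
  |m-\Lambda|\le1.
\end{equation}

Let $\xi:(0,n)\to I$ be the inverse of $\Lambda$, let $R=h\circ\xi$, and let
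$\theta'=\theta(n-1)/n$. Then
\begin{equation}\label{eq:R}
  \xi'=-1/R,\qquad R'(t)=\Phi'(\xi(t))+\theta't.
\end{equation}
In particular, $R(t)-\theta't^2/2$ is concave.

\begin{lemma}\label{le:length}
Let $L=\min(n,1/(4\kappa))$. In standard position, for $0<t<t'\le L/2$,
\[
  \xi(t)-\xi(t')\le8+2\log(t'/t).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{le:std} and convexity, $\Phi'\ge\frac12$ at the right of $2$ and
$\Phi'\le-\frac12$ at the left of $-2$. Let $s\le L/2$. If $\xi(s)\ge2$, then
$R'\ge\frac12$ on $(0,s)$, so $R(s)\ge s/2$. If $\xi(s)\le-2$, then
$R'\le-\frac14$ on $(s,L)$, so $R(s)\ge L/8$. Since $\xi'=-1/R$, the parts of
$[\xi(t'),\xi(t)]$ lying in $[2,\infty)$, $[-2,2]$ and $(-\infty,-2]$ have
lengths at most $2\log(t'/t)$, $4$ and $4$.
\end{proof}

By \eqref{eq:markov}, given the previous points, $\Lambda(X_{j+1})$ has hazard
rate $\eta_j=(r_j/h)\circ\xi$. We now show that this rate is close to $1$.

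\begin{lemma}\label{le:eta}
Let $0<t\le L/4$ and $0\le j<n$, and suppose that $\Delta:=1+|j-t|\le L/16$. Then
\[
  |\log\eta_j(t)|\le84\,\varepsilon\Delta\,\bigl(1+\log_+(1/t)\bigr).
\]
\end{lemma}

\begin{proof}
We work in standard position. Let $x_0=\xi(t)$ and condition on $K(x_0)=j$. The
remaining particles form a gas with potential $\Phi+\theta jx$ and a wall at
$x_0$. Let $p$ be its density, and let $m(x)=j+\int_x^{x_0}p$. By \eqref{eq:pk},
only its first particle contributes at the wall, and $p(x_0-)=r_j(x_0)$.

By Lemma \ref{le:BGY} for this gas, \eqref{eq:uD} holds on $(\ell,x_0)$ with the
new $p$ and $m$ and the original $h$ and $\Lambda$. We have $D(\ell+)=0$ and
$D(x_0)=j-t$. The maximum principle gives $|D|\le\Delta$, and hence
$|u'|\le2\kappa\Delta$.

Let $y=\xi(L/2)$. Then
\[
  \Bigl|\int_y^{x_0}(\ee^u-1)h\Bigr|=|D(y)-D(x_0)|\le2\Delta,
  \qquad\int_y^{x_0}h\ge\frac L4.
\]
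So there is $z\in(y,x_0)$ with $|\ee^{u(z)}-1|\le8\Delta/L\le\frac12$, and then
$|u(z)|\le16\Delta/L$. By Lemma \ref{le:length},
\[
  |\log\eta_j(t)|=|u(x_0-)|\le16\Delta/L+2\kappa\Delta\bigl(8+2\log(L/t)\bigr).
\]
We conclude using $1/L\le4\varepsilon$, $\kappa\le\varepsilon$ and
$\kappa\log L\le\varepsilon$.
\end{proof}

\subsection{Proofs of the theorems and corollaries}

\begin{proof}[Proof of Theorem \ref{th:bounds}]
\emph{(a)} This is \eqref{eq:cauchy}, with monotone convergence if $N=\infty$.

\emph{(b)} We work in standard position, where the density of $\nu$ is at most
$1$. The density of $X_1$ with respect to $\nu$ is proportional to $G^n_2\le1$,
so the distance is at most $\int(1-G_2^n)\,\dd\nu$. Let $y$ minimize
$\Phi(x)+\theta x/2$. For $x<y$ we have $\Phi(x)\ge\theta(y-x)/2$, so
$\nu(-\infty,y]\le2/\theta$. By Lemma \ref{le:wall},
$\int_y^\infty(1-G^n_2)\,\dd x\le\pi^2/(3\theta)$. The total is at most
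$6/\kappa$.

\emph{(c)} The first assertion is \eqref{eq:one}. Let
$\tau=10^{-3}/\varepsilon$. We may assume that $k\le\tau$, since the bound is
trivial otherwise. For $j<k$ and $t\le\tau$, we have $\Delta\le2\tau$ and
$L\ge250\tau$. Thus Lemma \ref{le:eta} applies, with
$84\varepsilon\Delta\le\frac14$. Using
$\eta-1-\log\eta\le(\log\eta)^2\ee^{|\log\eta|}$, we get
\[
  (\eta_j-1-\log\eta_j)(t)\le C\varepsilon^2(1+|j-t|)^2\chi(t),\qquad
  \chi(t)=\bigl(1+\log_+(1/t)\bigr)^2\max(1,t^{-1/4}).
\]
Let $\bar\eta_j$ equal $\eta_j$ on $(0,\tau]$ and $1$ on $(\tau,\infty)$. Let
$\bar T=(\bar T_1,\dots,\bar T_k)$ be the increasing sequence with these hazard
rates. With $t_0=0$, its density is
$\prod_{j<k}\bar\eta_j(t_{j+1})\exp(-\int_{t_j}^{t_{j+1}}\bar\eta_j)$.

The density of $T_{j+1}$ is $\ee^{-t}t^j/j!$, which equals
$\dP(T_j\le t<T_{j+1})$ with $T_0=0$. Hence the relative entropy of
$T=(T_1,\dots,T_k)$ with respect to $\bar T$ is
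\[
  \sum_{j<k}\dE\bigl[(\bar\eta_j-1-\log\bar\eta_j)(T_{j+1})\bigr]
  \le C'\varepsilon^2\sum_{j<k}(j+1)\le C'\varepsilon^2k^2.
\]
Here we used that $\chi=1$ on $[1,\infty)$, that $\chi$ is integrable on $(0,1)$,
and that $T_{j+1}$ has mean and variance $j+1$. By Pinsker's inequality,
$\dTV(T,\bar T)\le C''k\varepsilon$.

Finally, $(\Lambda(X_j))_{j\le k}$ and $\bar T$ can be coupled so as to agree on
$\{\bar T_k\le\tau\}$. By Markov's inequality,
$\dP(\bar T_k>\tau)\le k/\tau+C''k\varepsilon$. This proves (c).

\emph{Optimality.} Take $\Phi(x)=x$ on $[0,\infty)$ and $\Phi=\infty$ elsewhere,
so that $\kappa=\theta$. As in \cite[Proposition 3.1]{CGJ}, the gaps are
independent, and $X_1$ has the law of $\sum_jc_jZ_j$, where
\[
  c_j=\frac{\ind_{j\le n}}{j\,(1+\theta(j-1)/2)}.
\]
Thus
$\theta\,d_1(X_1,Y_1)=\sum_{j>n}2/(j(j-1+2/\theta))$, which tends to $2/n$ as
$\theta\to\infty$. This settles (a).

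For (c), equation \eqref{eq:R} gives $R(t)=t+\theta't^2/2$, and so
$\xi(t)=\mathrm{const}-\log t+\log(1+\theta't/2)$. We extend $\xi$ to
$(0,\infty)$ by this formula. With
$A=|\dE T_1^{-\ii}|=\prod_{j\ge1}(1+j^{-2})^{-1/2}$, we have
\[
  |\dE\ee^{\ii\xi(T_1)}|\le A+\frac\kappa2,\qquad
  |\dE\ee^{\ii X_1}|=\prod_{j\ge1}(1+c_j^2)^{-1/2}
  \ge A\Bigl(1+\frac14\sum_{j\ge1}(j^{-2}-c_j^2)\Bigr).
\]
The last sum is at least $1/(n+1)$. It is also at least
$\frac\kappa3\sum_{j\le1/\kappa}(j-1)/j^2$. Since
$X_1=\xi(\Lambda(X_1))$, we conclude that
$\dTV(\Lambda(X_1),T_1)\ge c\varepsilon$ for a universal $c>0$, for all $n\ge2$
and all small enough $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:coulomb} and \ref{th:poisson}]
\emph{Step 1: sufficiency when $\theta>0$.} Suppose that $\Phi_n\to\Phi$. If
$\theta<\infty$, the convergence assertions of Theorem \ref{th:coulomb} follow
from Proposition \ref{pr:cont}. For the particle $N+1$ we use
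$\dP(X_{k}>y)\le1-G^n_k(y)$, which is a consequence of \eqref{eq:markov}.

If $\theta=\infty$, Lemma \ref{le:lc} shows that $\nu_n\to\nu$ in total
variation, with uniformly bounded densities. Hence $\kappa_n\to\infty$, and
Theorem \ref{th:bounds}(b) gives the convergence of $X_1^{(n)}$. For any
$y\in I$, the function $\Phi_n+\theta_nx/2$ is eventually non-decreasing on
$(y,\infty)$, so Lemma \ref{le:wall} gives the assertion on $X_2^{(n)}$.

In both cases, the limiting law of $X_1^{(n)}$ has a density. It determines
$\Phi$, by Proposition \ref{pr:inj} if $\theta<\infty$ and trivially if
$\theta=\infty$.

\emph{Step 2: compactness.} We claim that every subsequence has a further
subsequence along which, after a suitable affine change of variable, one of the
following holds.
\begin{itemize}
\item[(A)] $\theta_n\to\theta\in(0,\infty]$ and $\Phi_n\to\Phi\in\cC$.
\item[(B)] $\theta_n\to0$, $\kappa_n\to0$, and $\xi_n\to\xi$ in
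  $C^1_{\mathrm{loc}}(0,\infty)$, where $\xi$ is the inverse of $\Lambda_h$ for
  some $h\in\cH$.
\end{itemize}
We may assume that $\kappa_n\to\kappa\in[0,\infty]$. If $\kappa>0$, we use the
standard position. By Lemma \ref{le:std}, the densities of $\nu_n$ are at most
$\ee^{1-|x|}$, so a subsequence has a non-degenerate limit. This gives (A), with
$\theta=\kappa$.

If $\kappa=0$, we normalize so that $\xi_n(1)=0$ and $\xi_n(2)=-1$. By Lemma
\ref{le:length}, $\theta_n\le10\kappa_n$ for large $n$. The function $R_n$ is
positive and takes the value $1$ somewhere in $[1,2]$, and
$R_n(t)-\theta'_nt^2/2$ is concave. These functions are therefore locally
bounded on $(0,\infty)$, uniformly in $n$. A subsequence of $R_n$ converges
locally uniformly to a concave function $R\ge0$ on $(0,\infty)$, not identically
zero. Such a function is positive and non-decreasing, and grows at most
linearly. Hence $\xi_n$ converges in $C^1_{\mathrm{loc}}$ to
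$\xi(t)=-\int_1^t\dd s/R(s)$, and $\xi(\infty)=-\infty$.

Define $h=R\circ\xi^{-1}$ on $(-\infty,\xi(0+))$, and $h=0$ elsewhere. Then
$\Lambda_h\circ\xi(t)=t$. Moreover $(\log h)'\circ\xi=-R'$ is non-positive and
non-decreasing, while $\xi$ is decreasing. So $h\in\cH$, and (B) holds.

In case (B), Theorem \ref{th:bounds}(c), a change of variables and Scheff\'e's
lemma show that $(X_j^{(n)})_{j\le k}$ converges in total variation to
$(\xi(T_j))_{j\le k}$. These are the $k$ right-most points of a Poisson process
of intensity $h$. Thus, in both cases, the first particle has a non-degenerate
limit.

\emph{Step 3: necessity.} Suppose that (i) holds. By the convergence of types
theorem \cite[Proposition 0.2]{Res}, the affine maps of Step 2 converge to an
invertible affine map. Properties (A) and (B) are stable under such maps. So
every subsequence has a further one along which (A) or (B) holds in the
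\emph{given} normalization.

If $\theta>0$, it must be (A). The limit $\Phi$ does not depend on the
subsequence, by Step 1. Hence $\Phi_n\to\Phi$, and Theorem \ref{th:coulomb} is
proved.

If $\theta=0$, it must be (B). The limiting distribution function of $X_1^{(n)}$
is $\ee^{-\Lambda_h}$, which determines $h$ almost everywhere. So (B) holds along
the whole sequence. This gives (ii) in Theorem \ref{th:poisson}, and the
convergence in total variation. Conversely, if (ii) holds, then
$\dP(X_1^{(n)}\le x)=\ee^{-\Lambda_n(x)}+o(1)$ by Theorem \ref{th:bounds}(c), and
(i) follows.

It remains to identify the shape of $h$. By \eqref{eq:PB}, we have
$h_n=\exp(c_n-\Phi_n+o(1))$ locally uniformly, for some constants $c_n$. Let
$x_*=\xi(0+)$. By (B), $h_n\to h$ on $(-\infty,x_*)$. If $x>x_*$ and
$\Phi_n(x)-c_n$ were bounded above along a subsequence, then by convexity $h_n$
would be bounded below on $[x_*,x]$. This contradicts $\Lambda_n(x_*)\to0$. Hence
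$\Phi_n-c_n\to-\log h$ at the continuity points of $h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:fixed}]
By Lemma \ref{le:lc}, condition (ii) of Theorem \ref{th:coulomb} says that
$\beta W_n-c_n\to\Phi$ outside $\{\ell,\omega\}$, for some constants $c_n$. For
convex functions, this is equivalent to $\beta W_n'\to\Phi'$ at continuity
points, with $\Phi'=-\infty$ at the left of $I$ and $\Phi'=\infty$ at its right.
The conditions on $E$ express that $\Phi\in\cC$. Finally, $g_i\in\mathrm L^1$ if
and only if $i-1+E(-\infty)<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:types}]
The first assertion was proved in Step 2 above. For the second, fix $n$ and
$\theta\in(0,\infty)$. A smooth convex function with compactly supported second
derivative is the potential of a jellium rescaled by $a=\theta/\beta$, provided
that its slopes at $+\infty$ and $-\infty$ are $\theta\lambda$ and
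$-\theta(n-1+\lambda)$ for some $\lambda>0$. Such functions are dense in $\cC$.
Indeed, we can approximate $\Phi$ by a smooth convex function that is affine
outside a compact set, and then adjust the two slopes by adding charge far away
on each side. Choosing $\theta_n\to\theta$ and $\Phi_n\to\Phi$, we obtain every
$P_{\theta,\Phi}$ with $\theta\in(0,\infty]$.

Given $h\in\cH$, define $y_n$ by $\Lambda_h(y_n)=n$. For fixed $n$, let the
coupling $\theta$ tend to $0$ and let the potential tend to $-\log h$ with a wall
at $y_n$. By Lemma \ref{le:lc}, the gas converges in total variation to an
ordered sample of size $n$ from the density $n^{-1}h\ind_{(y_n,\infty)}$. The
maximum of this sample has distribution function $(1-\Lambda_h/n)_+^n$, which
tends to $\ee^{-\Lambda_h}$. A diagonal argument and Theorem \ref{th:poisson}
give the Poisson process of intensity $h$.

The last assertion follows from the case $\theta=\infty$ and from Lemma
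\ref{le:lc}, because $X_1^{(n)}$ has the log-concave density $g_1F_2/\cZ$.
\end{proof}

\appendix

\section{Log-concavity}\label{ap:lc}

By Pr\'ekopa's theorem \cite{Pre}, marginals of log-concave functions are
log-concave. For its use with ordered Coulomb gases, see \cite{BL,BKM}.

\begin{lemma}\label{le:lc}
A non-degenerate weak limit of laws with log-concave densities on $\dR$ has a
log-concave density. For potentials in $\cC$, we have $\Phi_j\to\Phi$ if and only
if, for a suitable choice of additive constants, $\Phi_j(x)\to\Phi(x)$ for all
$x\notin\{\ell,\omega\}$. In this case, if $t_j\to t$ and
$\ee^{-tx-\Phi}\in\mathrm L^1$, then $\ee^{-t_jx-\Phi_j}\to\ee^{-tx-\Phi}$ in
$\mathrm L^1$, and these functions are uniformly bounded for large $j$.
\end{lemma}

\begin{proof}
The first assertion is due to Borell \cite{Bor}. If log-concave densities
converge weakly to a density, then they converge almost everywhere
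\cite[Proposition 2]{CS}. By convexity, they then converge everywhere outside
$\{\ell,\omega\}$.

Now suppose that this pointwise convergence holds, and let $V=tx+\Phi$ and
$V_j=t_jx+\Phi_j$. Choose $x_-<x_0<x_+$ outside $\{\ell,\omega\}$, with
$x_0\in I$ and $V(x_\pm)>V(x_0)+1$. Convexity, together with the convergence at
$x_\pm$ and near $x_0$, gives $V_j(x)\ge c|x|-C$ for large $j$, with $c>0$. The
remaining assertions follow by dominated convergence.
\end{proof}

\begin{lemma}\label{le:std}
In standard position, $\Phi(x)\ge|x|-1$ for all $x$.
\end{lemma}

\begin{proof}
Let $v=\Phi(x)<\infty$. By convexity, $1\ge|x|\int_0^1\ee^{-vs}\,\dd s$, and the
integral is at least $1/(1+v)$.
\end{proof}

\section{Stochastic domination}\label{ap:dom}

For non-negative functions, write $f\preceq\hat f$ if
$f(y)\hat f(x)\le f(x)\hat f(y)$ whenever $x<y$. This is the likelihood ratio
order. The next lemma is essentially contained in \cite[Appendix B]{CGJ}. We
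include a proof that allows the supports to differ.

\begin{lemma}\label{le:dom}
Let $n\le\hat n$. Let $(g_i)_{i\le n}$ and $(\hat g_i)_{i\le\hat n}$ be
non-negative integrable functions that define ordered vectors $X$ and $\hat X$
as in the introduction. Suppose that $g_i\preceq\hat g_i$ for $i\le n$. Then, for
$k\le n$, we have $F_k\preceq\hat F_k$, and $\hat X_k$ dominates $X_k$
stochastically. In particular, $r_{k-1}\le\hat r_{k-1}$ wherever both are
defined.
\end{lemma}

\begin{proof}
We have $F_{n+1}=1\preceq\hat F_{n+1}$, since $\hat F_{n+1}$ is non-decreasing.
The order is preserved by products. It is also preserved by integration from
$-\infty$, because $f\preceq\hat f$ implies
\[
  \int_x^yf\int_{-\infty}^x\hat f\le\int_{-\infty}^xf\int_x^y\hat f.
\]
So $F_k\preceq\hat F_k$ by downward induction. For $y\le x\le\hat x$, this gives
$\hat F_k(y)/\hat F_k(\hat x)\le F_k(y)/F_k(x)$. By \eqref{eq:markov}, the two
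vectors can be coupled one coordinate at a time so that $X_k\le\hat X_k$.
\end{proof}

\begin{lemma}\label{le:wall}
Let $S=\sum_{j\ge1}2Z_j/j^2$. Then $\dE S=\pi^2/3$, and $\dP(S<\delta)>0$ for all
$\delta>0$. If $\Phi(x)-\theta x/2$ is non-decreasing on $(y,\infty)$, then the
first particle of $P^n_{\theta,\Phi}$ is stochastically dominated by
$y+S/\theta$, for every $n\le N$.
\end{lemma}

\begin{proof}
The properties of $S$ are elementary. We have
$g_i\preceq\hat g_i:=\ee^{-\theta(i-1/2)x}\ind_{x>y}$. For the family
$(\hat g_i)_{i\le n}$, with $\hat X_{n+1}=y$, the gaps $\hat X_j-\hat X_{j+1}$
are independent exponential variables with rates
$\theta\sum_{i\le j}(i-\frac12)=\theta j^2/2$. We conclude by Lemma \ref{le:dom},
and by a limit if $n=\infty$.
\end{proof}

\end{document}
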